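# Exact asymptotics for detection by mobile nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nodes start from a Poisson point process of intensity $\lambda$ in $\mathbb R^d$, $d\ge2$, and perform independent Brownian motions. A target that moves at any speed, and knows the whole motion of the nodes, tries to keep at distance more than $r$ from all of them. Stauffer showed that it fails almost surely above a critical intensity $\lambda_{\mathrm t}$. For sufficiently large $\lambda$ he also bounded the probability $\rho_t$ that it lasts until time $t$. We find the logarithmic asymptotics of $\rho_t$ for every $\lambda>\lambda_{\mathrm t}$. In the plane,
$$\rho_t=\exp\Big(-\big(2\pi(\sqrt\lambda-\sqrt{\lambda_{\mathrm t}})^2+o(1)\big)\frac t{\log t}\Big).$$
For $d\ge3$ the exponential rate exists and is positive, and as $\lambda\to\infty$ it is asymptotic to the rate of a target that stays put. The proof combines a variance inequality for moving nodes with a computation of the cost of keeping a moving region at the critical density.

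## 1. Introduction

Let $\Pi_0$ be a Poisson point process of intensity $\lambda$ in $\mathbb R^d$, $d\ge2$. Its points, called *nodes*, move as independent standard Brownian motions, and $\Pi_t$ is the set of their positions at time $t$. Fix $r>0$. A continuous path $g$ is *undetected* on a time interval if $\operatorname{dist}(g(t),\Pi_t)>r$ for all $t$ in that interval. We write $\lambda_{\mathrm c}>0$ for the critical intensity for percolation of the vacant set $\{x:\operatorname{dist}(x,\Pi_0)>r\}$.

### Detection time

Let $\rho_t(\lambda)$ be the probability that some path from the origin is undetected on $[0,t]$, and let $\rho=\lim_t\rho_t$. Stauffer [15, Theorem 1.1] proved that there is $\lambda_{\mathrm t}\in[\lambda_{\mathrm c},\infty)$ with $\rho>0$ for $\lambda<\lambda_{\mathrm t}$ and $\rho=0$ for $\lambda>\lambda_{\mathrm t}$. For $\lambda$ above a second value $\lambda_{\mathrm t}'\ge\lambda_{\mathrm t}$, he proved that $\rho_t\le\exp(-Ct/(\log t)^c)$ when $d=2$ and $\rho_t\le\exp(-Ct)$ when $d\ge3$.

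For $d\ge3$, let $\kappa=\kappa(r)=2\pi^{d/2}r^{d-2}/\Gamma(d/2-1)$ be the capacity of a ball of radius $r$.

**Theorem 1.1.**

(i) *If $d=2$, then for every $\lambda\ge\lambda_{\mathrm t}$,*
$$\lim_{t\to\infty}\frac{\log t}{t}\log\rho_t(\lambda)=-2\pi\big(\sqrt\lambda-\sqrt{\lambda_{\mathrm t}}\big)^2 .$$

(ii) *If $d\ge3$, then for every $\lambda>\lambda_{\mathrm t}$ the limit $\gamma(\lambda)=-\lim_t t^{-1}\log\rho_t(\lambda)$ exists and $0<\gamma(\lambda)\le\kappa\lambda$. Moreover, $\gamma(\lambda)/\lambda\to\kappa$ as $\lambda\to\infty$.*

**Remark 1.1.** (i) For a target that stays put, the corresponding constants are $2\pi\lambda$ and $\kappa\lambda$ [12]. In the plane, knowing the motion of the nodes therefore multiplies the exponent by exactly $(1-\sqrt{\lambda_{\mathrm t}/\lambda})^2$. In every dimension the relative advantage vanishes as $\lambda\to\infty$.

(ii) Theorem 1.1 contains the equality $\lambda_{\mathrm t}'=\lambda_{\mathrm t}$, which is one half of [15, Conjecture 1]. The other half, $\lambda_{\mathrm c}<\lambda_{\mathrm t}$, is neither proved nor used here.

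### A finite-time criterion

To get the constant in terms of $\lambda_{\mathrm t}$, we first need fast decay at every $\lambda>\lambda_{\mathrm t}$. We know of no published proof of this, and derive it from the next result. Let $p_t(\lambda)$ be the probability that some path starting in $[-\frac12,\frac12]^d$ is undetected on $[0,t]$.

**Theorem 1.2.** *There is $K=K(d)$ with the following property. Given $\lambda_{\mathrm c}<\lambda_0<\lambda_1$, there is $C$ such that, for all small enough $\varepsilon>0$, all $\lambda\in[\lambda_0,\lambda_1]$ and all $s\ge\varepsilon^{-K}$,*
$$p_s(\lambda)\le\varepsilon^K\quad\Longrightarrow\quad p_{4s}(\lambda+\varepsilon)\le C\varepsilon\,p_s(\lambda).$$

### Proof overview

For Theorem 1.2, we average the indicator of survival until time $4s$ over a small density of extra nodes. The resulting variable $X$ has total influence at most $1/\varepsilon$ in every configuration. We then reveal the motion of the nodes up to time $s$. The variance accumulated in this way is controlled by the conditional influence of the future of a single node. That influence is small, because a node matters only by hitting a path that would otherwise last a further time $s$. A small variance forces $\mathbf EX$ to be much smaller than $p_s$.

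Once survival above $\lambda_{\mathrm t}$ is known to be unlikely, a surviving target needs, at most times, a region where the density has dropped to about $\lambda_{\mathrm t}$. A Laplace transform bounds the cost of such regions, however they move. In the plane the bound is attained by lowering the density in a fixed disc, inside which the target survives at negligible further cost.

### Related work

Targets moving independently of the nodes were studied by Peres, Sinclair, Sousi and Stauffer [12] and by Peres and Sousi [13]. The multi-scale method of [15] was developed further by Gracar and Stauffer [8]; see also the recent preprint [16]. That method starts from a local event of high probability. We use the mixing lemma of [14, 12], and our treatment of sparse cubes is close in spirit to [12].

The form $(\sqrt\lambda-\sqrt\beta)^2$ goes back to the occupation time large deviations of Cox and Griffeath [1]. Formulas like Theorem 1.1(i) were proved in three dimensions by Goswami, Rodriguez and Severo [6] for the Gaussian free field, and by Goswami, Rodriguez and Shulzhenko [7] for random interlacements. From these papers we take the plan of bootstrapping a weak bound and matching it by a change of measure. Sharpness for those two models was obtained in [2, 3] by comparison with finite-range models. Our proof of Theorem 1.2 takes a different route.

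### Organization of the paper

Section 2 gives three estimates on undetected paths. Theorem 1.2 is proved in Section 3. Section 4 bounds the cost of cubes of low density, and Section 5 proves Theorem 1.1. The standard results we use are stated in the Appendix.

## 2. Undetected paths

We identify a node with its path. Let $\mu$ be the law of Brownian motion started from Lebesgue measure. The nodes form a Poisson process $\omega$ of intensity $\lambda\mu$, which is stationary and reversible in time. Let $\mathcal F_t$ be generated by $\omega$ up to time $t$.

A *configuration* is a locally finite collection of paths, some of which may be defined only on a closed time interval. We write $D_uF(\eta)=F(\eta+u)-F(\eta)$, and call $F$ *decreasing* if adding paths never increases it. The existence of an undetected path of a prescribed kind is a decreasing event. Constants $c,C$ may depend on $d$, $r$ and the parameters that have been fixed.

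A unit cube stays vacant for a unit of time with positive probability. The FKG inequality therefore gives $cp_t\le\rho_{t+1}\le p_t$. In particular, $p_t(\lambda)\to0$ for $\lambda>\lambda_{\mathrm t}$.

**Lemma 2.1.** *Fix $\lambda_0>\lambda_{\mathrm c}$. For all large $R$ and all $\lambda\ge\lambda_0$, the probability that some path, undetected on a subinterval of $[0,R^{1/4}]$, goes from $B(0,R)$ to the complement of $B(0,2R)$ is at most $\exp(-R^{1/5})$.*

*Proof.* By monotonicity we may take $\lambda=\lambda_0$. Choose $r'<r$ with $\lambda_0(r'/r)^d>\lambda_{\mathrm c}$. Cover $[0,R^{1/4}]$ by at most $2\sqrt R$ intervals of length $R^{-1/4}$. Outside an event of probability $R^Ce^{-cR^{1/4}}$, no node that begins one of these intervals in $B(0,2R+r)$ moves more than $r-r'$ during it.

Stop the path when it leaves $B(0,2R)$. On one of the intervals it has diameter at least $\sqrt R/2$. That piece lies in the vacant set, for radius $r'$, of the positions at the beginning of the interval. By scaling and (A2), such a piece exists with probability at most $R^Ce^{-c\sqrt R}$. ∎

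Define $p_t^R$ like $p_t$, but with the path required to stay in $B(0,R)$. Lemma 2.1 gives, for large $t$ and uniformly in $\lambda\ge\lambda_0$,
$$p_t\le p_t^{2t^{10}}+e^{-t^2}.\tag{2.1}$$

**Lemma 2.2.** *Let $R\ge\sqrt d$. With probability at least $cR^{-2d}(p_t^R)^2$, some path undetected on $[0,2t+3]$ starts and ends at the origin and stays in $B(0,2R)$.*

*Proof.* There is a unit cube $Q$ meeting $B(0,R)$ such that a path counted by $p_t^R$ ends in $Q$ with probability at least $cR^{-d}p_t^R$. Require such a path during $[1,t+1]$, and a time-reversed one during $[t+2,2t+2]$. Require also that $Q$ is vacant during $[t+1,t+2]$, and that $[-\frac12,\frac12]^d$ is vacant during the first and last units of time. Now apply the FKG inequality. ∎

**Lemma 2.3.** *Let $d=2$ and $0<\beta<\lambda_{\mathrm t}$, $\beta\ne\lambda_{\mathrm c}$. Then $p_u^{2u^{10}}(\beta)\ge cu^{-2}$ for all large $u$.*

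*Proof.* If $\beta>\lambda_{\mathrm c}$, this follows from (2.1) and $\rho(\beta)>0$. Otherwise choose $r'>r$ with $\beta(r'/r)^2<\lambda_{\mathrm c}$. Cover $[0,u]$ by consecutive intervals of length $1/u$. By (A2) and Gaussian tail bounds, with probability tending to one the following hold for every interval.

- At its beginning, the vacant set for radius $r'$ crosses $[-u,u]^2$ both horizontally and vertically.
- No node that comes within $r$ of this square during the interval moves more than $r'-r$ during it.

The union of the two crossings is then connected and stays vacant throughout the interval. It also meets the corresponding union for the next interval. So some path in the square is undetected on $[0,u]$. A union bound over its starting cube finishes the proof. ∎

## 3. Sharpness of the phase transition

Fix $\lambda,\varepsilon,s$ as in Theorem 1.2, with $K=(10d+2)(6d+19)$, and assume $p_s(\lambda)\le\varepsilon^K$. Put $\delta=\varepsilon^3$. Choose $T\in[\delta^{-2d-6},2\delta^{-2d-6})$ such that $s/T$ is a power of two, and put $R=T^{10}$. Then
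$$s\ge4T,\qquad p_s\le T^{-10d-2}.\tag{3.1}$$
Conditional expectations are always computed by continuing the paths with independent Brownian motions. They are thus defined for every value of the conditioning.

### 3.1. Averaging over extra nodes

Let $\xi_a$ be an independent Poisson process of intensity $a\mu$. For a bounded decreasing $F\ge0$, set
$$\widehat F(\eta)=\frac1\varepsilon\int_0^\varepsilon\mathbf E\,F(\eta+\xi_a)\,da .$$
This functional is decreasing, and $\widehat F\le F$.

**Lemma 3.1.** *For every configuration $\eta$,*
$$\int|D_u\widehat F(\eta)|\,\mu(du)\le F(\eta)/\varepsilon.\tag{3.2}$$
*If $u$ is a Brownian motion started at time $t$ from any point, and $L\ge1$, then*
$$\mathbf E\big[\widehat F(\eta)-\widehat F(\eta+u|_{[t+L,\infty)})\big]\le F(\eta)/(\varepsilon L).\tag{3.3}$$

*Proof.* The function $\varphi(a)=\mathbf EF(\eta+\xi_a)$ is nonincreasing. Let $\mu(A)<\infty$, and consider the event that $\xi_{a+h}-\xi_a$ has exactly one path in $A$. This gives
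$$\varphi(a)-\varphi(a+h)\ge he^{-h\mu(A)}\int_A\mathbf E|D_uF(\eta+\xi_a)|\,\mu(du).$$
Hence $-\varphi'(a)\ge\int\mathbf E|D_uF(\eta+\xi_a)|\,\mu(du)$ almost everywhere, and integration gives (3.2).

The point $u(t+L)$ has density at most $(2\pi L)^{-d/2}\le1/L$. Also, adding part of a path lowers $\widehat F$ no more than adding all of it. So (3.3) follows from (3.2). ∎

Let $f$ be the indicator of the event defining $p_{4s}$, and put $X=\widehat f$.

### 3.2. A variance inequality

Let $w$ be an additional Brownian motion, independent of $\omega$ and started from $z$ under $\mathbf P_z$. Let $\mathcal H_t$ be generated by $\omega$ and $w$ up to time $t$. Define
$$X_0=X(\omega),\qquad X_t=X(\omega+w|_{[0,t]})\ \ (t>0),\qquad X_\infty=X(\omega+w),\qquad\Delta=X_0-X_\infty .$$
Then $X_t$ is nonincreasing in $t$, and $X_t=X_\infty$ for $t\ge4s$. By (3.2),
$$\int\mathbf E_z\Delta\,dz\le p_s/\varepsilon.\tag{3.4}$$

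Take a mesh $h>0$ that divides $T$; it will tend to zero at the end. With $n=s/h$, put
$$W_i=\mathbf E[X_{ih}-X_\infty\mid\mathcal H_{(i+1)h}]\quad(0\le i<n),\qquad W^*=\max_iW_i .$$

**Lemma 3.2.** $\displaystyle\operatorname{Var}\mathbf E[X\mid\mathcal F_s]\le2\lambda\int\mathbf E_z[W^*\Delta]\,dz$.

*Proof.* Let $v_i=\mathbf E[X\mid\mathcal F_{ih}]$ and $Z_i=\mathbf E[X_{ih}-X_\infty\mid\mathcal H_{ih}]$. The Poincaré inequality gives $\operatorname{Var}v_0\le\lambda\int\mathbf E_zZ_0^2\,dz$.

Given $\mathcal F_{ih}$, the increments of the nodes on $[ih,(i+1)h]$ are independent. By the Efron–Stein inequality and the Mecke formula, $\mathbf E\operatorname{Var}(v_{i+1}\mid\mathcal F_{ih})$ is at most $\lambda\int dz$ of the expected variance of
$$\mathbf E[X_\infty\mid\mathcal H_{(i+1)h}]=\mathbf E[X_{ih}\mid\mathcal H_{(i+1)h}]-W_i$$
with respect to the increments of $w$ on that interval. The first term on the right does not depend on these increments. The expected variance is therefore at most $\mathbf E_z\operatorname{Var}(W_i\mid\mathcal H_{ih})=\mathbf E_z[W_i^2-Z_i^2]$. Summing over $i$,
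$$\operatorname{Var}v_n\le\lambda\int\mathbf E_z\Big[Z_n^2+\sum_{i<n}(W_i^2-Z_{i+1}^2)\Big]dz .$$
Since $W_i-Z_{i+1}=\mathbf E[X_{ih}-X_{(i+1)h}\mid\mathcal H_{(i+1)h}]\ge0$, we have
$$\mathbf E_z[W_i^2-Z_{i+1}^2]\le2\,\mathbf E_z[W_i(X_{ih}-X_{(i+1)h})].$$
Similarly, $\mathbf E_zZ_n^2\le\mathbf E_z[W_{n-1}(X_s-X_\infty)]$. Bound each $W_i$ by $W^*$ and sum. ∎

### 3.3. Local functionals

For $j\ge0$ and $x\in\mathbb R^d$, let $k_{j,x}$ be the least number of nodes whose removal allows a path, undetected on a subinterval of $[j,j+2T]$, to go from $B(x,R)$ to the complement of $B(x,2R)$. Define
$$F_{j,x}=\mathbf 1\{\text{some path starting in }B(x,2R)\text{ is undetected on }[j+2T,j+2T+s]\}+(1-k_{j,x}/T)_+$$
and $G_{j,x}=\widehat F_{j,x}$. The functional $G_{j,x}$ is decreasing, takes values in $[0,2]$, and depends only on the paths from time $j$ onwards.

**Lemma 3.3.** (i) $\mathbf EG_{j,x}\le1/T$.

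(ii) *Let $j\le2s$ and $j\le t\le t'\le j+T$. If $w[t,t']$ has diameter at most $1$ and $|x-w(t')|\le\sqrt T/\delta$, then*
$$\mathbf E[X_t-X_\infty\mid\mathcal H_{t'}]\le\delta+\mathbf E[G_{j,x}\mid\mathcal F_{t'}].$$

*Proof.* (i) The indicator in $F_{j,x}$ has mean at most $CR^dp_s\le CT^{-2}$, by (3.1). For the other term, thin $\omega$ to a fixed intensity in $(\lambda_{\mathrm c},\lambda_0)$. Given $k_{j,x}<T$, the required nodes are all deleted with probability at least $c^T$. Lemma 2.1 then gives $\mathbf P(k_{j,x}<T)\le C^Te^{-T^2}$.

(ii) Let $\eta$ be the configuration defining $X_t$, and let $\eta'=\eta+w|_{[j+2T,\infty)}$. Since $j+2T\ge t'+T$, (3.3) gives
$$\mathbf E[X(\eta)-X(\eta')\mid\mathcal H_{t'}]\le1/(\varepsilon T)\le\delta/2 .$$
With conditional probability at least $1-\delta/2$, the path $w$ stays in $B(x,R-r)$ during $[t,j+2T]$. Assume that it does.

Suppose that $f(\eta'+\xi_a)=1$ and $f(\omega+w+\xi_a)=0$. A path witnessing the first equality is detected by $w$ during $[t,j+2T]$, so it visits $B(x,R)$ in that interval. It is undetected by $\omega+\xi_a$ until time $4s\ge j+2T+s$. Either it leaves $B(x,2R)$ between that visit and time $j+2T$, or it is in $B(x,2R)$ at time $j+2T$. In both cases $F_{j,x}(\omega+\xi_a)\ge1$. Averaging over $a$ and $\xi_a$ gives $X(\eta')-X_\infty\le G_{j,x}(\omega)$. ∎

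For $L\in\{T,2T,4T,\dots,s\}$ and $j\in L\mathbb Z\cap[0,s)$, put
$$\overline G_{T,j,x}=G_{j,x},\qquad \overline G_{L,j,x}=L^{-d/2}\int_{B(x,2\sqrt L/\delta)}G_{j+2L,y}\,dy\quad(L\ge2T).$$
Put also
$$\Psi_{L,j,x}=\max_{t\in h\mathbb Z\cap[0,j+L]}\mathbf E[\overline G_{L,j,x}\mid\mathcal F_t],\qquad b_{L,j}=X_j-X_{j+4L}.$$
The next lemma says that the influence of $w$ cannot concentrate on the rare event that $\Psi$ is large.

**Lemma 3.4.** *For every fixed path $w$ and all $L,j,x$,*
$$\mathbf P(b_{L,j}\ge\delta,\ \Psi_{L,j,x}\ge\delta)\le C\delta^{-2d-3}\varepsilon^{-2}L^{-1}\,\mathbf Eb_{L,j}.$$

*Proof.* Drop the indices and write $M_t=\mathbf E[\overline G\mid\mathcal F_t]$. For $t\le j+L$ and every $u$,
$$-\frac{C\delta^{-d}}{\varepsilon L}\le D_uM_t\le0,\qquad\int|D_uM_t|\,\mu(du)\le\frac{C\delta^{-d}}\varepsilon.\tag{3.5}$$
The second bound follows from (3.2). For $L\ge2T$ the first follows from (3.3), because $\overline G$ depends only on times after $j+2L\ge t+L$. For $L=T$ this argument covers the indicator in $F_{j,x}$, and one node changes the other term by at most $1/T$.

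Let $\Phi=(\Psi-\delta/2)_+$ and $Y=(b-\delta/2)_+$. We claim that
$$\mathbf E\Phi\le C\delta^{-2d-1}\varepsilon^{-2}/L.\tag{3.6}$$
For $L=T$, Doob's inequality and Lemma 3.3(i) give $\mathbf E\Phi\le2\,\mathbf P(\Psi>\delta/2)\le4/(\delta T)$. For $L\ge2T$ we have $\mathbf E\overline G\le C\delta^{-d}/T\le\delta/4$, and hence $\Phi\le\delta^{-1}\max_t(M_t-\mathbf E\overline G)^2$. Doob's $L^2$ inequality, the Poincaré inequality and (3.5) then give (3.6).

Since $X_{j+4L}$ is a decreasing functional of $\omega$,
$$(-D_uY)_+\le\mathbf 1\{b>\delta/2\}\,|D_uX_j| .$$
The first bound in (3.5) also holds for $D_u\Phi$. By the covariance bound in (A1) and by (3.2),
$$\operatorname{Cov}(Y,\Phi)\le\frac{C\delta^{-d}}{\varepsilon L}\cdot\frac{\mathbf P(b>\delta/2)}{\varepsilon}\le C\delta^{-d-1}\varepsilon^{-2}L^{-1}\,\mathbf Eb .$$
The probability in the statement is at most $4\delta^{-2}(\mathbf EY\,\mathbf E\Phi+\operatorname{Cov}(Y,\Phi))$, and $Y\le b$. ∎

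### 3.4. Completing the proof of Theorem 1.2

Let $\mathcal D$ be the event that, for some $i<n$, $W_i>5\delta$ and $w[ih,(i+1)h]$ has diameter at most $1$.

**Lemma 3.5.** $\mathbf P_z(\mathcal D)\le\delta\,\mathbf E_z\Delta$.

*Proof.* On $\mathcal D$, take the first such $i$, and write $\sigma=ih$ and $\sigma'=\sigma+h$. We condition on $\mathcal H_{\sigma'}$. For $L\in\{2T,4T,\dots,2s\}$, put
$$\sigma_L=(\lfloor\sigma/L\rfloor+2)L,\qquad V_L=\mathbf E[X_{\sigma_L}-X_\infty\mid\mathcal H_{\sigma'}].$$
Since $\sigma_{2s}=4s$, we have $V_{2s}=0$. Let $L$ be the largest scale with $V_L\ge3\delta$, and let $L=T$ if there is none. In either case $V_{2L}<3\delta$. With $j=\lfloor\sigma/L\rfloor L$, we have $j\le\sigma<\sigma'\le j+L$ and $\sigma_{2L}\le j+4L$.

We claim that
$$\mathbf E[\overline G_{L,j,x}\mid\mathcal F_{\sigma'}]\ge\delta\quad\text{whenever }|x-w(\sigma')|\le\sqrt L/\delta.\tag{3.7}$$
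For $L=T$, this follows from Lemma 3.3(ii) and $W_i>5\delta$. For $L\ge2T$, apply Lemma 3.3(ii) with all three times equal to $\sigma_L=j+2L\le2s$ and with centre $w(\sigma_L)$. Averaging gives
$$3\delta\le V_L\le\delta+\mathbf E[G_{\sigma_L,w(\sigma_L)}\mid\mathcal H_{\sigma'}].$$
Conditionally, $w(\sigma_L)$ is independent of $\omega$ and has density at most $L^{-d/2}$. By Chebyshev's inequality it lies outside $B(x,2\sqrt L/\delta)$ with probability at most $2d\delta^2$. The right side is thus at most $\delta+4d\delta^2+\mathbf E[\overline G_{L,j,x}\mid\mathcal F_{\sigma'}]$, which proves (3.7).

Next, $\mathbf E[b_{L,j}\mid\mathcal H_{\sigma'}]\ge W_i-V_{2L}>2\delta$. So $b_{L,j}\ge\delta$ with conditional probability at least $\delta$. The event $|w(j+L)-w(\sigma')|>\sqrt L/\delta$ has conditional probability at most $d\delta^2$. With (3.7), this gives
$$\frac\delta2\,\mathbf P_z(\mathcal D)\le\sum_L\sum_j\mathbf P_z\big(b_{L,j}\ge\delta,\ \Psi_{L,j,w(j+L)}\ge\delta\big).$$
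Apply Lemma 3.4 conditionally on $w$, and use $\sum_jb_{L,j}\le4\Delta$. We obtain
$$\mathbf P_z(\mathcal D)\le C\delta^{-2d-4}\varepsilon^{-2}T^{-1}\,\mathbf E_z\Delta\le C\varepsilon\delta\,\mathbf E_z\Delta .$$
For small $\varepsilon$ this is the claim. ∎

*Proof of Theorem 1.2.* Let $I_h$ be the event that $w$ has diameter more than $1$ on some mesh interval in $[0,s]$. Then
$$W^*\Delta\le5\delta\Delta+\mathbf 1_{\mathcal D}+\Delta\mathbf 1_{I_h}.$$
By (3.4) and dominated convergence, $\int\mathbf E_z[\Delta\mathbf 1_{I_h}]\,dz\to0$ as $h\to0$. Lemmas 3.2 and 3.5 and (3.4) therefore give
$$\operatorname{Var}\mathbf E[X\mid\mathcal F_s]\le12\lambda\delta p_s/\varepsilon=12\lambda\varepsilon^2p_s .$$
The variable $\mathbf E[X\mid\mathcal F_s]$ lies in $[0,1]$ and vanishes outside an event of probability $p_s$. By the Cauchy–Schwarz inequality,
$$(\mathbf EX)^2\le p_s\,(12\lambda\varepsilon^2p_s+p_s^2)\le C\varepsilon^2p_s^2 .$$
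Finally, $\mathbf EX\ge p_{4s}(\lambda+\varepsilon)$. ∎

**Corollary 3.6.** *If $\lambda>\lambda_{\mathrm t}$, then $p_t(\lambda)$ decays faster than any power of $t$.*

*Proof.* Choose $\lambda_0\in(\lambda_{\mathrm t},\lambda)$, and let $\varepsilon_k=(k+k_0)^{-2}$. Take $k_0$ so large that Theorem 1.2 applies to every $\varepsilon_k$, that $\sum_k\varepsilon_k\le\lambda-\lambda_0$, and that $C\varepsilon_k^{K+1}\le\varepsilon_{k+1}^K$ for all $k\ge0$. Then take $s$ so large that $p_s(\lambda_0)\le\varepsilon_0^K$ and $4^ks\ge\varepsilon_k^{-K}$ for all $k$. By induction, $p_{4^ks}(\lambda)\le\prod_{i<k}(C\varepsilon_i)$, which decays faster than exponentially in $k$. ∎

## 4. Cubes of low density

The next bound is uniform in the positions of the cubes.

**Lemma 4.1.** *Let $t_1<\dots<t_k$ be times at least $\tau$ apart, and let $Q_1,\dots,Q_k$ be cubes of side $\ell$. Let $0<\beta<\lambda$ and $m\ge\ell^d\sum_{i=1}^k(2\pi i\tau)^{-d/2}$. Then*
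$$\mathbf P\big(|\Pi_{t_i}\cap Q_i|\le\beta\ell^d\text{ for all }i\big)\le\exp\Big(-\frac{k\ell^d(\sqrt\lambda-\sqrt\beta)^2}{1+m}\Big).$$

*Proof.* For a path $w$, let $\chi_i=\mathbf 1\{w(t_i)\in Q_i\}$ and $N_i=\sum_{j>i}\chi_j$. For $\theta>0$, put $y=1-e^{-\theta}$ and $U_i=\int\chi_ie^{-\theta N_i}d\mu$. Telescoping gives
$$1-e^{-\theta N_i}=y\sum_{j>i}\chi_je^{-\theta N_j}.$$
By the Markov property and the bound on the heat kernel,
$$\ell^d-U_i=\int\chi_i(1-e^{-\theta N_i})\,d\mu\le y\ell^d\sum_{j>i}(2\pi(j-i)\tau)^{-d/2}U_j .$$
Summing over $i$ gives $\sum_iU_i\ge k\ell^d/(1+ym)$. Since $1/y\le1+1/\theta$,
$$\int(1-e^{-\theta N_0})\,d\mu=y\sum_iU_i\ge\frac{k\ell^d\theta}{1+\theta(1+m)} .$$
By the exponential Chebyshev inequality, the probability in the statement is at most
$$\exp\Big(k\ell^d\Big[\theta\beta-\frac{\lambda\theta}{1+\theta(1+m)}\Big]\Big).$$
Choose $\theta$ so that $1+\theta(1+m)=\sqrt{\lambda/\beta}$. ∎

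Let $c_1,c_2$ be the constants of the mixing lemma (A3).

**Proposition 4.2.** *Fix $\lambda_0>\lambda_{\mathrm c}$. There is $C$ such that the following holds for all large $t$. Let $\lambda_0\le\lambda\le t$, $0<\beta<\lambda$, $\varepsilon\in(0,\frac12)$ and $\tau,\ell\ge1$. Put $T=c_1\ell^2/\varepsilon^2$ and $n=\lfloor t/(\tau+T)\rfloor$. Then, for $1\le k\le n$,*
$$p_t(\lambda)\le e^{-t^2}+t^{Cn}\Big[q^{n-k}+\exp\Big(-\frac{k\ell^d(\sqrt\lambda-\sqrt\beta)^2}{1+m}\Big)\Big],\tag{4.1}$$
*where*
$$q=p_\tau((1-\varepsilon)\beta)+t^Ce^{-c_2\varepsilon^2\beta\ell^d}+e^{-t^2},\qquad m=\ell^d\sum_{i=1}^n(2\pi i(\tau+T))^{-d/2}.$$

*Proof.* Let $R=t^{10}$. By (2.1), we need only consider paths that stay in $B(0,2R)$. Put $t_i=i(\tau+T)$. Call $i\in\{0,\dots,n-1\}$ *good* if every cube of the grid of side $\ell$ that meets $B(0,8R)$ has at least $\beta\ell^d$ nodes at time $t_i$.

If at least $k$ indices are not good, there are at most $t^{Cn}$ choices of $k$ such indices and of a deficient cube for each. Lemma 4.1 gives the last term of (4.1).

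Otherwise, choose $n-k$ good indices. For each of them, choose a unit cube containing the target at time $t_i+T$. There are again at most $t^{Cn}$ choices. Let $A_i$ be the event that some path in $B(0,2R)$ starts from the chosen cube and is undetected on $[t_i+T,t_{i+1}]$.

Condition on $\mathcal F_{t_i}$, with $i$ good. By (A3), the nodes at time $t_i+T$ contain a Poisson process of intensity $(1-\varepsilon)\beta$ on $B(0,4R)$, except with probability $t^Ce^{-c_2\varepsilon^2\beta\ell^d}$. Complete this process independently outside the ball. The added nodes reach $B(0,2R+r)$ within time $\tau$ with probability at most $e^{-t^2}$. Hence $\mathbf P(A_i\mid\mathcal F_{t_i})\le q$ when $i$ is good. Since $A_i\in\mathcal F_{t_{i+1}}$, successive conditioning gives $q^{n-k}$. ∎

**Corollary 4.3.** *If $\lambda>\lambda_{\mathrm t}$, then $p_t(\lambda)\le\exp(-t^{3/4})$ for all large $t$.*

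*Proof.* Fix $\beta<\lambda$ and $\varepsilon$ with $(1-\varepsilon)\beta>\lambda_{\mathrm t}$. Apply (4.1) with $\tau=T=t^{1/4}$ and $k=\lceil n/2\rceil$, so that $n\sim t^{3/4}/2$. By Corollary 3.6, $q$ is smaller than any power of $t$, and so $t^{Cn}q^{n-k}\le t^{-n}$. Also $m\le C\log t$ and $k\ell^d\ge ct$. The last term of (4.1) is therefore at most $\exp(-ct/\log t)$. ∎

## 5. Detection

### 5.1. The upper bound in the plane

There is nothing to prove at $\lambda=\lambda_{\mathrm t}$, so let $\lambda>\lambda_{\mathrm t}$. Fix $\beta<\lambda$ and $\varepsilon$ with $(1-\varepsilon)\beta>\lambda_{\mathrm t}$. Apply (4.1) with
$$\tau=(\log t)^3,\qquad T=\varepsilon\tau,\qquad k=\lceil(1-\varepsilon)n\rceil .$$
Then $t^{Cn}=\exp(O(t/(\log t)^2))$. Corollary 4.3 gives $q\le2\exp(-(\log t)^{9/4})$, and hence
$$q^{n-k}\le\exp\big(-ct/(\log t)^{3/4}\big).$$
The ratio $\ell^2/(\tau+T)$ is constant, so $1+m\le(1+o(1))\,\ell^2\log t/(2\pi(\tau+T))$. Therefore
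$$\limsup_{t\to\infty}\frac{\log t}t\log\rho_t(\lambda)\le-2\pi(1-\varepsilon)(\sqrt\lambda-\sqrt\beta)^2 .$$
Let $\varepsilon\downarrow0$ and then $\beta\downarrow\lambda_{\mathrm t}$. ∎

### 5.2. The lower bound in the plane

Let $\lambda\ge\lambda_{\mathrm t}$. Fix $0<\beta<\lambda_{\mathrm t}$ with $\beta\ne\lambda_{\mathrm c}$, and fix $\alpha>0$ with $\lambda/(1+\alpha)^2<\beta$. Put
$$u=(\log t)^2,\quad R=2u^{10},\quad \mathsf D=B(0,4R),\quad t'=\frac t{\log t},\quad t^+=t+3t',\quad\Lambda=\frac{2\pi t}{\log t}.$$
Let $\theta=2\pi\alpha/(|\mathsf D|\log t)$, where $|\mathsf D|$ is the area of $\mathsf D$. Let $N_s(w)$ be the time that $w$ spends in $\mathsf D$ up to time $s$. For a Brownian motion started from $x$, put $\phi(x,s)=\mathbf E_xe^{-\theta N_s}$. We need the following form of the Kallianpur–Robbins law [9].

**Lemma 5.1.** *As $t\to\infty$, $\phi(x,s)\to1/(1+\alpha)$ uniformly in $x\in\mathsf D$ and $s\in[t',2t]$.*

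*Proof.* Fix $k\ge1$. For $v\ge R^2\log t$ and $x\in\mathsf D$, we have $\mathbf P_x(w(v)\in\mathsf D)=(1+o(1))|\mathsf D|/(2\pi v)$. Smaller values of $v$ contribute $O(|\mathsf D|\log\log t)$ to $\mathbf E_xN_s$. Since $\log R=o(\log t)$, it follows that $\theta\,\mathbf E_xN_s\to\alpha$ uniformly in $x\in\mathsf D$ and $s\in[t'/k,2t]$. The Markov property gives
$$\Big(\inf_{y\in\mathsf D}\mathbf E_yN_{s/k}\Big)^k\le\frac{\mathbf E_xN_s^k}{k!}\le\Big(\sup_{y\in\mathsf D}\mathbf E_yN_s\Big)^k .$$
So the moments of $\theta N_s$ converge uniformly to those of an exponential variable of mean $\alpha$. ∎

Write $N=N_{t^+}$. Let $\mathbf Q$ be the law of the Poisson process of intensity $\nu=\lambda e^{-\theta N}\mu$, and put $S=\theta\sum_{w\in\omega}N(w)$. Then
$$\frac{d\mathbf P}{d\mathbf Q}=\exp\Big(S-\lambda\int(1-e^{-\theta N})\,d\mu\Big).\tag{5.1}$$
The Markov property, reversibility and Lemma 5.1 give
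$$\int(1-e^{-\theta N})\,d\mu=\theta\int_0^{t^+}\!\!\int_{\mathsf D}\phi(x,t^+-s)\,dx\,ds=\Big(\frac\alpha{1+\alpha}+o(1)\Big)\Lambda$$
and
$$\mathbf E_{\mathbf Q}S=\lambda\theta\int_0^{t^+}\!\!\int_{\mathsf D}\phi(x,s)\phi(x,t^+-s)\,dx\,ds=\Big(\frac{\lambda\alpha}{(1+\alpha)^2}+o(1)\Big)\Lambda .$$
Also $\int(\theta N)^2d\nu\le\lambda\int\theta N\,d\mu=O(\Lambda)$. By the lower tail bound in (A1), for each fixed $\zeta>0$,
$$\mathbf Q(S\le\mathbf E_{\mathbf Q}S-\zeta\Lambda)\le e^{-c\Lambda}.\tag{5.2}$$

Cover $[t',t'+t]$ by $n=\lceil t/v\rceil$ consecutive windows of length $v=2u+3$. Let $E_i$ be the event that some path, undetected on the $i$th window, starts and ends at the origin and stays in $B(0,2R)$. At intensity $\beta$, Lemmas 2.2 and 2.3 show that $E_i$ has probability at least $u^{-C}$.

On a window $[s,s+v]$, the marginal of $\nu$ has density at most
$$\lambda\,\phi(w(s),s)\,\phi(w(s+v),t^+-s-v)$$
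with respect to that of $\mu$. For large $t$ this is at most $\beta$ when both endpoints are in $\mathsf D$. The paths that come within $r$ of $B(0,2R)$ during the window and have an endpoint outside $\mathsf D$ have $\mu$-measure at most $1$. Under $\mathbf Q$ they are absent with probability at least $e^{-\lambda}$, independently of the other paths. Hence $\mathbf Q(E_i)\ge e^{-\lambda}u^{-C}$.

By the FKG inequality, the event $E=\bigcap_iE_i$ satisfies
$$\mathbf Q(E)\ge(e^{-\lambda}u^{-C})^n=e^{-o(\Lambda)} .$$
This is much larger than the right side of (5.2). By stationarity, $\rho_t(\lambda)\ge\mathbf P(E)$. Using (5.1), and then letting $\zeta\downarrow0$, we get
$$\liminf_{t\to\infty}\Lambda^{-1}\log\rho_t(\lambda)\ge\frac{\lambda\alpha}{(1+\alpha)^2}-\frac{\lambda\alpha}{1+\alpha}=-\Big(\sqrt\lambda-\frac{\sqrt\lambda}{1+\alpha}\Big)^2 .$$
Let $\lambda/(1+\alpha)^2\uparrow\beta$ and then $\beta\uparrow\lambda_{\mathrm t}$. This proves Theorem 1.1(i). ∎

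### 5.3. Dimensions three and higher

Let $\lambda>\lambda_{\mathrm c}$, and let $\pi_t$ be the probability that some path undetected on $[0,t]$ starts and ends at the origin. A target that stays put gives $\pi_t\ge e^{-(\kappa\lambda+o(1))t}$, by (A4). The FKG inequality gives $\pi_{t+s}\ge\pi_t\pi_s$. Hence $-t^{-1}\log\pi_t$ converges to some $\gamma(\lambda)\le\kappa\lambda$. By (2.1) and Lemma 2.2,
$$\pi_t\le\rho_t\le p_t\le Ct^{10d}\sqrt{\pi_{2t+3}}+e^{-t^2}.$$
So $\rho_t$ and $p_t$ have the same rate $\gamma(\lambda)$, which is nondecreasing in $\lambda$. The next lemma bounds this rate from a single time.

**Lemma 5.2.** *Let $d\ge3$ and fix $\lambda_0>\lambda_{\mathrm c}$. There is $C$ such that the following holds for all large $\tau$, with $\varepsilon=\tau^{-1/100}$. If $\lambda_0\le\lambda\le\tau/2$, $2\tau^{-1/2}\le a\le\tau^{1/5}$ and $p_\tau(\lambda)\le e^{-a\tau}$, then*
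$$\gamma((1+C\varepsilon)\lambda)\ge(1-C\varepsilon)a .$$

*Proof.* We first make one step, assuming only $\lambda_0\le\lambda\le\tau$ and $\tau^{-1/2}\le a\le\tau^{1/5}$. Apply (4.1) at intensity $\lambda/(1-\varepsilon)^2$, with
$$\beta=\lambda/(1-\varepsilon),\qquad t=\tau^2,\qquad T=\tau^{9/10},\qquad k=\lceil\varepsilon n\rceil .$$
Then $\varepsilon^2\ell^d\ge c\tau^{1.3}$ and $m\le C$. It follows that $q\le3e^{-a\tau}$, and that the exponential inside the brackets of (4.1) is at most $\exp(-c\tau^{2.29})$. Moreover $(n-k)\tau\ge(1-C\varepsilon)\tau^2$, and $3^nt^{Cn}\le\exp(C\tau\log\tau)\le\exp(\varepsilon a\tau^2)$. Thus
$$p_{\tau^2}\big(\lambda/(1-\varepsilon)^2\big)\le\exp\big(-(1-C\varepsilon)a\tau^2\big).$$
Iterate this along $\tau,\tau^2,\tau^4,\dots$. The successive values of $\varepsilon$ sum to at most twice the first one, so the assumptions of the step persist. The claim follows. ∎

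*Proof of Theorem 1.1(ii).* Let $\lambda>\lambda_{\mathrm t}$. Apply Lemma 5.2 at an intensity in $(\lambda_{\mathrm t},\lambda)$, with $\tau$ large and $a=\tau^{-1/4}$. Corollary 4.3 supplies the hypothesis. This gives $\gamma(\lambda)>0$.

For the limit $\lambda\to\infty$, fix a small $\zeta>0$ and put $h=\zeta^3/d$. Take $\tau\in[\lambda^6,2\lambda^6)$ such that $\tau/h$ is a power of two. Consider an undetected path in $B(0,2\tau^{10})$. Round its position at each time $ih\le\tau$ to a grid point $x_i$, with error less than $\zeta$. There are at most $\exp(C\tau\log\tau)$ sequences $(x_i)$.

No node lies in $B(x_i,r-\zeta)$ at time $ih$. By the rearrangement inequality in (A4), for a given sequence this has probability at most $e^{-\lambda V}$, where
$$V=\mu\big(w(ih)\in B(0,r-\zeta)\text{ for some }i\le\tau/h\big).$$
A Brownian motion that hits $B(0,r-2\zeta)$ is in $B(0,r-\zeta)$ at the next multiple of $h$ with probability at least $1-dh/\zeta^2=1-\zeta$. Hence (A4) gives $V\ge(1-\zeta-o(1))\kappa(r-2\zeta)\tau$.

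Since $\log\tau=o(\lambda)$, (2.1) now gives $p_\tau(\lambda)\le e^{-a\tau}$ for large $\lambda$, with $a=(1-2\zeta)\kappa(r-2\zeta)\lambda\le\tau^{1/5}$. Lemma 5.2 and the monotonicity of $\gamma$ yield
$$\liminf_{\lambda\to\infty}\gamma(\lambda)/\lambda\ge(1-2\zeta)\kappa(r-2\zeta).$$
Let $\zeta\downarrow0$. ∎

## Appendix: Standard results

**(A1) Poisson processes** [10]. Decreasing events are positively correlated (the FKG inequality). The Poincaré inequality states that $\operatorname{Var}F\le\lambda\int\mathbf E(D_uF)^2\mu(du)$.

Let $F,G$ be bounded, with the right side of the Poincaré inequality finite for both. Then
$$\operatorname{Cov}(F,G)=\lambda\int_0^1\!\!\int\mathbf E[D_uF\cdot P_aD_uG]\,\mu(du)\,da .$$
Here $P_a$ is the Markov operator that keeps each node with probability $a$ and adds an independent Poisson process of intensity $(1-a)\lambda\mu$ [10, Chapter 20]. In particular, if $-\alpha\le D_uG\le0$ always, then
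$$\operatorname{Cov}(F,G)\le\lambda\alpha\int\mathbf E(-D_uF)_+\,\mu(du).$$

If $S$ is the sum of a function $g\ge0$ over a Poisson process of intensity $\nu$, then $\mathbf P(S\le\mathbf ES-y)\le\exp(-y^2/(2\int g^2d\nu))$ for $y>0$. This follows from the Laplace functional and $e^{-x}\le1-x+x^2/2$.

**(A2) Static percolation.** For $\lambda>\lambda_{\mathrm c}$, the vacant set joins the origin to distance $n$ with probability at most $e^{-cn}$. This is the sharpness theorem for the vacant set in [4]. By the FKG inequality, the origin may be replaced by a unit cube.

For $d=2$, the occupied and vacant sets have the same critical intensity. Below it, the diameter of the occupied component of a unit square has an exponential tail [11]. Hence, for $\lambda<\lambda_{\mathrm c}$, the vacant set crosses $[-n,n]^2$ in both directions with probability at least $1-Ce^{-cn}$.

**(A3) Mixing** ([14, 12]; see also [15, Section 2]). There are $c_1,c_2>0$, depending only on $d$, with the following property. Let $\varepsilon\in(0,\frac12)$, $\ell\ge1$, $T=c_1\ell^2/\varepsilon^2$ and $H\ge T$. Suppose that every cube of the grid of side $\ell$ that meets $B(0,2H)$ contains at least $\beta\ell^d$ nodes. Then the positions after time $T$ can be coupled to contain a Poisson process of intensity $(1-\varepsilon)\beta$ on $B(0,H)$, except with probability at most $CH^d\exp(-c_2\varepsilon^2\beta\ell^d)$.

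**(A4) Wiener sausage.** For $d\ge3$, the paths that hit $B(0,r)$ by time $t$ have $\mu$-measure $(\kappa(r)+o(1))t$ [5]. If $\tau/h$ is a power of two, then
$$\mu\big(w(ih)\in B(x_i,r)\text{ for some }0\le i\le\tau/h\big)$$
is smallest when all the $x_i$ coincide [13, Section 3].
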